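\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}

\title{Staying in a Trough: Exponentially Accurate Effective Theory\\
for Gravitating Multi-Field Curved Valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the effective theory of light scalars in a potential trough reproduces the classical evolution of the full system. We allow any number of light and heavy fields, a curved target space, a trough whose shape varies along its length, and dynamical gravity. The trough may be so tightly curved that the sound speed differs from unity at leading order. Under an explicit positivity condition, and a non-degeneracy condition on the gravitational constraints, we prove that smooth solutions of the effective theory are tracked by exact solutions of the full theory. This holds on any finite interval over which the leading effective solution is smooth, to every order in the gradient expansion, and with no expansion in field amplitudes or inhomogeneity. For analytic solutions a suitable truncation has an error exponentially small in the heavy mass. For one light field with timelike gradient, the positivity condition says only that a centrifugally corrected mass matrix is positive. We show that this requirement cannot be dropped.
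\end{abstract}

\section{Introduction}

Fundamental theories usually contain many scalar fields, while most cosmological calculations keep only one or two. The others are supposed to be heavy, confining the motion to a trough in the scalar potential. If the trough bends, the moving fields are pushed up its walls, and this displacement gives the light fields new interactions.

Burgess, Horbatsch and Patil \cite{BHP} computed these interactions covariantly for one light field, $\ell$, and one heavy field. They worked to four derivatives and four powers of $\ell$, taking three scales to be large: the heavy mass $m$, the trough's radius of curvature $\kappa$, and the target space's radius of curvature $\rho$. Their leading interaction is $2X^2/\kappa^2m^2$, with $X=-\frac12(\pd\ell)^2$. The dependence on $\ell$ and $X$ can also be resummed into a function $P(\ell,X)$. This was done for two fields by Tolley and Wyman \cite{TW} and Mukohyama and Namba \cite{MN}, and for many heavy fields by Aoki, Mukohyama and Namba \cite{AMN}.\footnote{Refs.~\cite{MN,AMN} also discuss gradient corrections. For the parallel effective theory of fluctuations see \cite{Fluct}.}

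These derivations are formal. They do not show that any nonlinear solution of the full equations stays close to a given effective solution. The issue is a real one, since the equations contain rates of order $m$, and a small error could grow like $e^{mt}$. Proofs exist for particular models. Reall and Warnick \cite{RW} treat the mexican hat in flat spacetime to every power of $1/m$, in a limit where the sound speed tends to unity. Kadar \cite{Kadar} obtains global results for two flat-space fields with a cubic coupling. Salvi \cite{Salvi} reaches a non-trivial sound speed, at leading order, for a complex field in flat spacetime.\footnote{The leading stiff limit goes back to \cite{Stiff}. With gravity, LeFloch and Ma \cite{LM} obtain estimates uniform in the heavy mass for the general-relativistic limit of $f(R)$ theory.}

Here we treat a general trough coupled to gravity. There is one small parameter, $\ep$, which compares the rates of change of the solution with the heavy masses. The effective Lagrangian is exact in the light fields $\ell^i$ and in $X^{ij}=-\frac12\nabla\ell^i\cdot\nabla\ell^j$, and it begins
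\begin{equation}\label{Leff}
 \cL_{\rm eff}=P-\ep\,\cG_{iA}\nabla\ell^i\!\cdot\!\nabla h_*^A
 +\frac{\ep^2}{2}\Bigl[J_AM^{AB}J_B-\cG_{AB}\nabla h_*^A\!\cdot\!\nabla h_*^B\Bigr]+\cO(\ep^3)\,.
\end{equation}
Here $\cG_{ab}$ is the target-space metric and $h_*(\ell,X)$ is a minimum of $W=V-\cG_{ij}X^{ij}$ over the heavy fields. At this minimum $P=-W$, and $M^{AB}$ is the inverse of the Hessian $M_{AB}$ of $W$. The source $J_A$ is given in \eqref{J}.

Our main result is that this expansion describes true solutions. Under the two hypotheses of \S\ref{sec:validity}, the effective solution computed to order $\ep^n$ is tracked by an exact solution of the Einstein and scalar equations, with
\begin{equation}\label{main}
 \text{error}\;\le\;
 \begin{cases}
 C_n\,\ep^{\,n+1} & \text{for smooth solutions and any $n$,}\\[2pt]
 C\,e^{-c/\ep} & \text{for analytic solutions and a suitable $n\propto1/\ep$.}
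 \end{cases}
\end{equation}
The tracking is stable against small changes of the initial data, including small oscillations of the heavy fields.

This goes beyond the results above in three ways. The trough is general and gravity is dynamical. All orders are controlled when $X/\kappa^2m^2$ is of order unity, so that $\kappa$ and $\rho$ need not be large. And the error is smaller than any power of $\ep$. The new content is \eqref{main}; the function $P$ and the procedure leading to \eqref{Leff} are known. The proof adapts two established ideas: the stability of high-order approximate solutions in nonlinear geometric optics \cite{Gues}, and the iteration used for exponentially accurate slow manifolds \cite{Slow}.\footnote{Divergence and optimal truncation of effective expansions in de Sitter space are studied in \cite{DENP}.} They apply because, in the right variables, all the large linear terms in the equations for the error assemble into an antisymmetric matrix.

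In \S\ref{sec:troughs} we describe the class of troughs. In \S\ref{sec:eft} we derive \eqref{Leff}, compare it with \cite{BHP} and state \eqref{main} precisely, with the proof given in Appendices \ref{app:series}--\ref{app:finish}. Flat-space examples follow in \S\ref{sec:flat}, including one in which the effective theory fails. Inflation is treated in \S\ref{sec:inflation}, and \S\ref{sec:concl} concludes.

\section{Slowly varying multi-field troughs}\label{sec:troughs}

This section sets up a family of models that contains two different heavy-field limits.

\subsection{The multi-scalar action}

Let $\ell^i$ be coordinates along the trough and $y^A=\ep h^A$ coordinates across it, and write $q^a=(\ell^i,\ep h^A)$. We take\footnote{The signature is mostly plus and spheres have positive curvature. Indices $i,j$ are light, $A,B$ heavy, $a,b,c$ either, and $k,l$ spatial. We write $\pd_i=\pd/\pd\ell^i$ and $\pd_A=\pd/\pd h^A$. The fields lie in one coordinate patch, which may be arbitrarily long.}
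\begin{equation}\label{action}
 S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R-\frac12\,\cG_{ab}(\ell,h;\ep)\,\nabla q^a\!\cdot\!\nabla q^b-V(\ell,h;\ep)\right].
\end{equation}
The functions $\cG_{ab}$ and $V$ are smooth and $\cG_{ab}$ is positive definite, including at $\ep=0$. They are otherwise arbitrary. The field equations are
\begin{align}
 E_i&:=\nabla_\mu(\cG_{ib}\nabla^\mu q^b)-\tfrac12\pd_i\cG_{bc}\nabla q^b\!\cdot\!\nabla q^c-\pd_iV=0\,,\label{Ei}\\
 E_A&:=\ep\nabla_\mu(\cG_{Ab}\nabla^\mu q^b)-\tfrac12\pd_A\cG_{bc}\nabla q^b\!\cdot\!\nabla q^c-\pd_AV=0\,,\label{EA}\\
 E_{\mu\nu}&:=R_{\mu\nu}-M_p^{-2}\bigl(\cG_{ab}\pd_\mu q^a\pd_\nu q^b+g_{\mu\nu}V\bigr)=0\,.\label{Eg}
\end{align}

For two fields, one can take $\ell$ to be arc length along the trough's floor and $y$ to be geodesic distance from it. The invariants of \cite{BHP} are then the Taylor coefficients in
\begin{equation}\label{fermi}
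 \cG_{\ell\ell}=1-\frac{2y}{\kappa}+\Bigl(\frac1{\kappa^2}-\frac1{2\rho^2}\Bigr)y^2+\cdots,\qquad
 V=U+\frac{m^2}{2}y^2+\frac{m^2\lambda_{nnn}}{6\kappa}y^3+\cdots,
\end{equation}
with $\cG_{\ell y}=0$ and $\cG_{yy}=1$. All of them may depend on $\ell$.

\subsection{Stiff troughs}

The first limit steepens the walls while keeping the geometry fixed. The metric is $\cG_{ab}(\ell,y)$ and the potential is $U(\ell,y)+\ep^{-2}V_\perp(\ell,y)$, where $V_\perp$ vanishes quadratically at $y=0$ and has a positive transverse Hessian. After substituting $y=\ep h$ both are smooth at $\ep=0$, so this is a case of \eqref{action}. Here $m\propto1/\ep$ with $\kappa$ and $\rho$ fixed, which is the limit of \cite{RW}.

\subsection{Tight troughs}

The second limit takes $\cG_{ab}(\ell,h)$ and $V(\ell,h)$ independent of $\ep$, as in \cite{MN,AMN}. Then $\kappa$, $\rho$ and $1/m$ are all proportional to $\ep$. The turning rate $\dot\ell/\kappa$ is comparable to $m$, and every power of $X/\kappa^2m^2$ survives as $\ep\to0$.

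\section{The effective theory and its accuracy}\label{sec:eft}

We first construct the effective action and then say what it predicts about exact solutions. We write $z=(g_{\mu\nu},\ell^i)$ for the light fields and $\Phi=(z,h)$ for all the fields.

\subsection{Eliminating the heavy fields}

The scalar Lagrangian is
\begin{equation}\label{Lsplit}
 -W-\ep\,\cG_{iA}\nabla\ell^i\!\cdot\!\nabla h^A-\frac{\ep^2}{2}\cG_{AB}\nabla h^A\!\cdot\!\nabla h^B\,,\qquad W:=V-\cG_{ij}X^{ij}\,.
\end{equation}
Let $h_*(\ell,X)$ solve $\pd_AW=0$, and suppose $M_{AB}:=\pd_A\pd_BW$ is invertible there. Put $h=h_*+\ep h_1+\cdots$ in \eqref{EA} and collect explicit powers of $\ep$. The coefficient of $\ep^n$ is $-M_{AB}h_n^B$ plus a local expression in $z$ and the earlier terms. This fixes a formal series $h[z]$. Its first correction is $h_1^A=M^{AB}J_B$, where
\begin{equation}\label{J}
 J_A=\nabla_\mu\bigl(\cG_{iA}\nabla^\mu\ell^i\bigr)-\pd_A\cG_{iB}\,\nabla\ell^i\!\cdot\!\nabla h_*^B
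\end{equation}
is evaluated at $h_*$. In the action $h_1$ contributes $\ep^2(J_Ah_1^A-\frac12M_{AB}h_1^Ah_1^B)$, which gives \eqref{Leff}.

Since $\delta S/\delta h$ vanishes on $h[z]$, varying $S_{\rm eff}[z]=S[z,h[z]]$ gives \eqref{Ei} and \eqref{Eg} with $h=h[z]$. A power-series solution of the effective theory is therefore the same thing as a formal power-series solution of \eqref{Ei}--\eqref{Eg}.

\subsection{Two fields}

For \eqref{fermi} the displacement is $y_*=-2X/\kappa m^2+\cO(X^2)$. Substituting it gives, through six derivatives and to all orders in $\ell$,
\begin{equation}\label{two}
 \cL_{\rm eff}=X-U+\frac{2X^2}{\kappa^2m^2}
 +\frac{4X^3}{\kappa^4m^4}\Bigl(1+\frac{\lambda_{nnn}}{3}-\frac{\kappa^2}{2\rho^2}\Bigr)
 -2\Bigl[\nabla\Bigl(\frac{X}{\kappa m^2}\Bigr)\Bigr]^2+\cdots.
\end{equation}
The third term is the interaction found in \cite{BHP}.

In these variables the potential is exactly $U$. The quartic coupling of \cite{BHP} instead contains a term $-3U'\kappa'/\kappa^3$ that survives as $m\to\infty$. This term reflects the choice of variable. In a flat target space, with $x$ the coordinate along the tangent line, the floor is $y=x^2/2\kappa-\kappa'x^3/6\kappa^2+\cdots$. Its arc length is $\ell=x+x^3/6\kappa^2-\kappa'x^4/8\kappa^3+\cdots$. Stopping this redefinition at $x^3$ leaves precisely that term in the potential, together with a five-field kinetic term that cancels its effect.

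\subsection{Domain of validity}\label{sec:validity}

Let $\Phi_0=(g_0,\ell_0,h_*)$ be a smooth solution of the $\ep=0$ equations, that is, of Einstein gravity coupled to $P(\ell,X)$. Suppose it is defined on the slab $[0,T]\times\mathbb T^3$, with spacelike slices of constant $t$. Neither $T$ nor the inhomogeneity is assumed small. On this solution, at $\ep=0$, define
\begin{equation}\label{b}
 b^\mu_{Aa}:=\pd_A\cG_{aj}\,\nabla^\mu\ell^j\,.
\end{equation}

\subsubsection*{Hypotheses}

\begin{itemize}
\item[(H1)] At every point of the slab, the quadratic form
\begin{equation}\label{Q}
 Q(v,\xi)=g^{kl}\cG_{ab}\,v^a_kv^b_l+2\,\xi^Ab^k_{Aa}v^a_k+M_{AB}\,\xi^A\xi^B
\end{equation}
is positive definite.
\item[(H2)] The Hamiltonian and momentum constraints of the $\ep=0$ theory, linearized about $\Phi_0$ at $t=0$, map variations of $(z,\pd_tz)$ in the Sobolev space $H^4\times H^3$ onto $H^2$.
\end{itemize}

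Condition (H1) need only hold for one choice of spatial coordinates, and it simplifies in the two main cases.
\begin{itemize}
\item \emph{For stiff troughs it always holds.} Here $b=0$ and $M>0$, and coordinates with zero shift make $g^{kl}$ positive.
\item \emph{For one light field with timelike gradient it is equivalent to $M>0$.} Carry the spatial coordinates along $\nabla^\mu\ell$. Then $b^k=0$, and $g^{kl}$ is positive because $\pd_t$ is timelike.
\end{itemize}
Condition (H2) is the usual condition for linearization stability, which in vacuum gravity amounts to the absence of Killing vectors \cite{FMM}. Nearly homogeneous cosmologies are dealt with in \S\ref{sec:inflation}.

\subsubsection*{The error bound}

We fix the gauge by
\begin{equation}\label{gauge}
 F^\mu:=g^{\alpha\beta}\bigl(\Gamma^\mu_{\alpha\beta}[g]-\Gamma^\mu_{\alpha\beta}[g_0]\bigr)=0\,.
\end{equation}
Initial data for the full theory are called \emph{admissible} if they satisfy its constraints and \eqref{gauge}. Two configurations that differ by $(\delta z,\delta h)$ are at distance
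\begin{equation}\label{dist}
 d(t)=\bigl\|(\delta z,\ \pd_\mu\delta z,\ \delta h,\ \ep\,\pd_\mu\delta h)(t)\bigr\|_\ep\,,\qquad
 \|w\|_\ep^2:=\sum_{|\alpha|\le3}\|(\ep\pd)^\alpha w\|^2_{L^2(\mathbb T^3)}\,,
\end{equation}
where $\alpha$ is a spatial multi-index. This norm controls pointwise values, since $\sup|w|\le C\ep^{-3/2}\|w\|_\ep$.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H2)}. The effective theory has a formal solution $\Phi_0+\ep\Phi_1+\cdots$, with coefficients smooth on the slab. Let $d_n(t)$ denote distance from the partial sum $\Phi^{(n)}=\sum_{s\le n}\ep^s\Phi_s$. For each $n\ge2$ there are constants $c,C>0$ such that the following hold for all sufficiently small $\ep>0$.
\begin{itemize}
\item[(i)] There exist admissible data with $d_n(0)\le C\ep^{n+1}$.
\item[(ii)] Any admissible data with $d_n(0)\le c\,\ep^{5/2}$ evolve into a solution of \eqref{Ei}--\eqref{Eg} on the whole slab, and
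\begin{equation}\label{bound}
 \sup_{0\le t\le T}d_n(t)\le C\bigl(d_n(0)+\ep^{n+1}\bigr)\,.
\end{equation}
\end{itemize}
Suppose also that $\cG_{ab}$, $V$ and $\Phi_0$ are real analytic. Then
\begin{itemize}
\item[(iii)] $\sup|\Phi_n|\le(Cn)^n$ for $n\ge1$, and there is an order $n(\ep)$, asymptotically proportional to $1/\ep$, for which {\rm(i)} and {\rm(ii)} hold with $e^{-c/\ep}$ in place of $\ep^{n+1}$. The constants are independent of $n$ and $\ep$.
\end{itemize}
On a prescribed background metric the same statements hold without {\rm(H2)}.
\end{theorem}

The cases $n=0,1$ of \eqref{main} follow from $n=2$. Parts (i) and (ii) apply to any smooth formal solution that starts with $\Phi_0$ and obeys \eqref{gauge}.

The proof has three steps. Appendix \ref{app:series} builds the series and bounds the amount by which its partial sums fail to solve the equations. Appendix \ref{app:stability} shows that this failure is amplified only by a factor independent of $\ep$. Appendix \ref{app:finish} solves the constraints exactly and collects the results.

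\section{Flat-space examples}\label{sec:flat}

Two examples without gravity show what the positivity condition allows and what it excludes.

\subsection{The mexican hat}

Write the radial field as $\kappa h$ and the angle as $\ell/\kappa$, so that
\begin{equation}
 \cL=h^2X-\frac{\kappa^2m^2}{8}(h^2-1)^2-\frac{\kappa^2}{2}(\pd h)^2\,.
\end{equation}
This is a tight trough with $\ep\propto\kappa$ and $\kappa m$ fixed. One finds $h_*^2=1+4X/\kappa^2m^2$ and $M=\kappa^2m^2+4X$, and so
\begin{equation}
 \cL_{\rm eff}=X+\frac{2X^2}{\kappa^2m^2}-\frac{2(\pd X)^2}{m^2(\kappa^2m^2+4X)}+\cdots.
\end{equation}
This agrees with \eqref{two}, because here $\lambda_{nnn}=-3$ and $\rho=\infty$. Since $M>0$ whenever $X>0$, the theorem covers every smooth solution with timelike gradient. The squared sound speed, $(\kappa^2m^2+4X)/(\kappa^2m^2+12X)$, can be anywhere between $1/3$ and $1$.

Holding $\kappa$ fixed instead gives the stiff limit of \cite{RW}. For analytic solutions, part (iii) then improves power-law accuracy to $\cO(e^{-cm})$.

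\subsection{An unstable turn}\label{sec:unstable}

Take one light field, with $\cG_{ab}$ and $V$ independent of $\ell$ and $\ep$. A steady turn, with $\ell\propto t$ and $h=h_*$, solves both the full and the effective equations exactly. By the linearization \eqref{dS}, a perturbation $\delta q\propto e^{(st+i\mathbf k\cdot\mathbf x)/\ep}$ exists when
\begin{equation}
 \Delta(s,k):=\det\bigl[(s^2+k^2)\,\cG+s\,\Omega+\hat M\bigr]=0\,.
\end{equation}
Here $\hat M={\rm diag}(0,M)$, and $\Omega$ is the antisymmetric matrix defined below \eqref{row3}.

If $M$ has a negative eigenvalue then so does $\cG^{-1}\hat M$. Suppose one such eigenvalue, $-\mu^2$, has odd multiplicity, as is automatic for one heavy field. Then $\Delta(0,k)$ changes sign at $k=\mu$, so it is negative for some $k$. Since $\Delta\to+\infty$ as $s\to\infty$, there is a root $s>0$ for that $k$.

Choose a sequence $\ep\to0$ for which this mode fits on the torus, and excite it with $d_n(0)=\ep^{n+1}$. In the variables $x^\mu/\ep$ and $q^a/\ep$ the full equations do not contain $\ep$. As the amplitude tends to zero, linear theory therefore becomes exact up to $t=K\ep$ for any fixed $K$. At that time $d_n$ has grown by a factor of order $e^{sK}$. Since $K$ is arbitrary, \eqref{bound} fails for every $C$.

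This failure need not be visible in $P$. Add to the mexican hat a second heavy field $\tilde h$, contributing $\tilde h^2$ to $\cG_{\ell\ell}$ and $X_0\tilde h^2$ to $V$, with $X_0>0$. On the branch $\tilde h=0$ the effective action is unchanged to all orders. Yet $M$ has the eigenvalue $2(X_0-X)$, so the effective theory fails once $X>X_0$. The mechanism is the geometrical destabilization of \cite{RT}.

\section{Applications to inflation}\label{sec:inflation}

We now restore gravity and take one light field with timelike gradient.

\subsection{Which single-field models are limits of troughs}

Differentiating $P=-W(h_*)$ gives $P_X=\cG_{\ell\ell}$ and $P_{XX}=\pd_A\cG_{\ell\ell}\,M^{AB}\,\pd_B\cG_{\ell\ell}$. Thus $M>0$ implies $P_X>0$ and $P_{XX}\ge0$, in agreement with \cite{AMN}. Conversely, suppose $P_X>0$ and $P_{XX}>0$. Following \cite{MN}, take $\cG_{ab}={\rm diag}(e^h,1)$ and let $V$ be the Legendre transform $XP_X-P$, evaluated where $P_X=e^h$. This tight trough returns $P$, and it has $M=P_X^2/P_{XX}>0$.

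The theorem turns this relation between Lagrangians into one between solutions. \emph{Every smooth solution of such a $P(\ell,X)$ model on the slab, with timelike gradient and obeying {\rm(H2)}, is a limit of exact solutions of a two-derivative, two-field model.}

For example, $V=U+\tau(\ell)(\cosh h-1)$ gives the DBI model \cite{TW,MMPZ}. Here $c_s=\sqrt{1-2X/\tau}$, $h_*=-\ln c_s$ and $M=\tau c_s$, so that
\begin{equation}
 \cL_{\rm eff}=\tau(1-c_s)-U-\frac{\ep^2}{2}(\nabla\ln c_s)^2+\cO(\ep^4)\,.
\end{equation}
Any sound speed bounded away from zero is allowed.

\subsection{Nearly homogeneous universes}

Flat FRW data have translation symmetries, so (H2) fails for them. It does so only in three directions. Suppose $\dot\ell\neq0$ and $M>0$, and consider the following variations of the data.
\begin{itemize}
\item A change $\delta g_{kl}=\psi g_{kl}$, at fixed mixed components of the extrinsic curvature, changes only the Hamiltonian constraint, by $-2\nabla^2\psi$. This produces any function of zero mean.
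\item A constant $\delta\dot\ell$ changes the energy density by $(P_X+2XP_{XX})\dot\ell\,\delta\dot\ell$. This supplies the mean.
\item A change $\delta K_{kl}=\pd_kY_l+\pd_lY_k-\frac23\delta_{kl}\,\pd\cdot Y$ affects only the momentum constraint, by a multiple of $\pd^2Y_k+\frac13\pd_k\,\pd\cdot Y$. This produces any vector of zero mean.
\end{itemize}

The linearized constraint map therefore becomes onto if we add a constant vector to the momentum constraint as an extra unknown. It remains onto for all nearby data, because surjectivity is an open condition. Now let $\Phi_0$ be invariant under $\mathbf x\to-\mathbf x$. The right inverse \eqref{R} of the enlarged map commutes with this reflection, so the extra vector vanishes for invariant sources. The proof uses (H2) only through this right inverse, and all the sources to which it is applied are invariant.

The theorem thus holds for FRW solutions and for all sufficiently small, reflection-symmetric, nonlinear perturbations of them, over any fixed number of $e$-folds. No slow-roll approximation is made, and scalar and tensor perturbations are both included. The data in part (ii) need not share the symmetry.

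\section{Conclusions}\label{sec:concl}

We have shown that the effective theory of a general trough describes exact solutions of the gravitating multi-field system. It does so to all orders in gradients and, for analytic solutions, up to an exponentially small error. Large values of $\kappa$ and $\rho$ serve to justify expanding $P$ in powers of $X$, but they are not needed for decoupling. For a single rolling field the dynamical requirements are slow variation and positivity of $M_{AB}$.

The result has limits. It is classical, and it ends when the leading solution ceases to be smooth, for instance at a caustic. Its constants depend on $T$ and on that solution, and we have not computed them or proved a lower bound on the error. For several light fields in a tight trough, we have shown only that (H1) is sufficient. Finally, the heavy fields must start within $c\,\ep^{5/2}$ of their adiabatic configuration. Larger excitations \cite{RW,Salvi} and infinite times \cite{Kadar} have been treated in particular models, and are not covered here.

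\appendix

\section{Constructing the series}\label{app:series}

We replace $E_{\mu\nu}$ by $E_{\mu\nu}-\nabla_{(\mu}F_{\nu)}$, whose principal part is $-\frac12g^{\alpha\beta}\pd_\alpha\pd_\beta g_{\mu\nu}$. Together with \eqref{Ei} and \eqref{EA} this forms the \emph{reduced} system. Let $\cC$ collect the Hamiltonian constraint, the momentum constraint and $F^\mu$, all at $t=0$. Let $\cF(\Phi;\ep)$ collect the reduced equations and $\cC$.

We use three standard facts \cite{HKM,Ringstrom}.
\begin{itemize}
\item[(a)] A linear symmetric hyperbolic system with smooth coefficients, source $f$ and data has a unique smooth solution on the slab. It obeys $\|u(t)\|_{H^2}\le C_0\bigl(\|u(0)\|_{H^2}+\int_0^t\|f\|_{H^2}\bigr)$.
\item[(b)] At fixed $\ep>0$ the reduced system is a system of quasilinear wave equations. It has a unique local solution for data in $H^4\times H^3$. The solution continues as long as this norm is bounded and the fields stay in a compact subset of the patch on which $g^{00}<0$ and $g^{kl}>0$.
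\item[(c)] If $\cF=0$, then $F^\mu$ obeys a homogeneous linear wave equation with zero data, by the Bianchi identity. Hence $F^\mu=0$ and \eqref{Eg} holds. The same argument applies order by order to formal series.
\end{itemize}

\subsection*{The linearized problem}

Let $\sL$ be the linearization of $\cF$ at $\Phi_0$ and $\ep=0$. We solve $\sL\Psi=f$ for $\Psi=(\zeta,\eta)$. Here $\zeta$ is the variation of $z$, with scalar components $\pi^i$, and $\eta$ is the variation of $h$.

At $\ep=0$ we have $E_A=-\pd_AW$, so the heavy equation is algebraic:
\begin{equation}\label{eta}
 \eta^A=-M^{AB}\bigl(b^\mu_{Bi}\,\pd_\mu\pi^i+c_B\zeta+f_B\bigr)\,.
\end{equation}
The term $c_B\zeta$ is the variation of $\pd_BW$ with respect to the undifferentiated $g_{\mu\nu}$ and $\ell^i$. Substituting \eqref{eta} into the other equations leaves a system for $\zeta$, with a source linear in $f$ and $\pd_\mu f_A$. Its principal part is the wave operator on the metric components, and $Z^{\mu\nu}_{ij}\pd_\mu\pd_\nu\pi^j$ on the scalars, where
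\begin{equation}
 Z^{\mu\nu}_{ij}=g^{\mu\nu}\cG_{ij}-b^\mu_{Ai}M^{AB}b^\nu_{Bj}=Z^{\nu\mu}_{ji}\,.
\end{equation}
The matrix $Z^{00}$ is negative definite. The form $Z^{kl}_{ij}v^i_kv^j_l$ is the minimum of \eqref{Q} over $\xi$ at $v^A_k=0$, so it is positive definite. With $v_\mu=\pd_\mu\pi$, the equations
\[
 -Z^{00}\pd_tv_0-(Z^{0k}+Z^{k0})\pd_kv_0-Z^{kl}\pd_kv_l=\cdots,\qquad Z^{kl}(\pd_tv_l-\pd_lv_0)=0
\]
are therefore symmetric hyperbolic. The metric components are treated in the same way. Solving for time derivatives, $u=(\zeta,\pd_\mu\zeta)$ obeys
\begin{equation}\label{lin}
 \pd_tu=A^k\pd_ku+Bu+\tilde f\,,
\end{equation}
to which (a) applies.

The conditions at $t=0$ set $\sD(\zeta,\pd_t\zeta)$ equal to a linear combination of $f_\cC$ and $f_A$. Here $\sD:H^4\times H^3\to H^2\times H^2\times H^3$ is the linearization of $\cC$ with $h=h_*$. The constraints do not involve $\pd_tg_{0\mu}$, and the gauge condition can be solved algebraically for these components. So $\sD$ is onto by (H2), and it has the bounded right inverse
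\begin{equation}\label{R}
 \sR=\sD^*(\sD\sD^*)^{-1}\,,
\end{equation}
where the star is the Hilbert-space adjoint.

This inverse preserves regularity. Let $\tau_a$ denote translation by $a\in\mathbb R^3$, which is unitary. The operator $\tau_a\sD\tau_a^{-1}$ is $\sD$ with translated coefficients. It depends smoothly on $a$, and analytically in the analytic case. By \eqref{R} so does $\sR_a=\tau_a\sR\tau_a^{-1}$. Differentiating $\tau_a\sR f=\sR_a\tau_af$ gives
\begin{equation}\label{Rreg}
 \pd^\alpha\sR f=\sum_{\beta\le\alpha}\binom\alpha\beta\,\bigl(\pd_a^\beta\sR_a\bigr)_{a=0}\,\pd^{\alpha-\beta}f\,.
\end{equation}
Hence $\sR$ is also bounded between all the higher Sobolev spaces.

Choosing data with $\sR$, solving \eqref{lin} and using \eqref{eta} defines a linear right inverse $\sK$ of $\sL$ on smooth sources. Write $\cF(\Phi_0+\Psi;\ep)=\sL\Psi+\cN(\Psi;\ep)$. Every term of $\cN$ either contains $\ep$ or is at least quadratic in $\Psi$. So
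\begin{equation}\label{fixed}
 \Psi=-\sK\,\cN(\Psi;\ep)
\end{equation}
determines a formal series $\Psi=\sum_{s\ge1}\ep^s\Phi_s$ recursively. Its partial sums satisfy $\cF(\Phi^{(n)};\ep)=\cO(\ep^{n+1})$, together with all derivatives. This is all that is needed in the smooth case.

\subsection*{A uniform estimate in the analytic case}

Normalize the $H^2$ norm, written $\|\cdot\|$, so that $\|vw\|\le\|v\|\|w\|$. For spacetime multi-indices $\alpha$, with $\alpha_0$ time derivatives, define
\begin{equation}\label{norm}
 |w|_N=\sum_{|\alpha|\le N}\frac{\theta^{\alpha_0}\sigma^{|\alpha|}}{|\alpha|!}\,w_\alpha\,,\qquad
 w_\alpha:=\sup_{0\le t\le T}e^{-\Lambda|\alpha|t}\,\|\pd^\alpha w(t)\|\,.
\end{equation}
Functions on the initial slice are regarded as independent of $t$. The constants $\sigma,\theta\le1$ and $\Lambda>0$ are fixed below, independently of $N$. The Leibniz rule with $\binom\alpha\beta\le\binom{|\alpha|}{|\beta|}$, and a shift of the summation index, give
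\begin{equation}\label{alg}
 |vw|_N\le|v|_N|w|_N\,,\qquad |\pd_\mu w|_{N-1}\le\frac{e^{\Lambda T}}{\theta\sigma}\,N\,|w|_N\,.
\end{equation}
A function analytic on the closed slab has $|w|_N$ bounded uniformly in $N$, $\theta$ and $\Lambda$ once $\sigma$ is small, by Cauchy's estimates. We fix $\sigma$ small enough for all the coefficients that appear.

Let $j\Psi=(\zeta,\pd\zeta,\pd^2\zeta,\eta,\pd\eta)$. Let $\hat f$ consist of $f$, the derivatives $\pd_\mu f_A$, and the spatial derivatives of the gauge component of $f_\cC$. We claim that
\begin{equation}\label{Kest}
 |j\sK f|_N\le C\,|\hat f|_{N+1}\,,\qquad\text{with $C$ independent of $N$.}
\end{equation}

\emph{Initial data.} Analyticity gives $\|\pd^\beta_a\sR_a\|\le C^{|\beta|+1}|\beta|!$. For small $\sigma$, \eqref{Rreg} then yields $|u(0)|_N+\sum_k|\pd_ku(0)|_N\le C|\hat f|_N$.

\emph{Spatial derivatives.} For spatial $\beta$ let $\omega_\beta=\sup_t\bigl(\sum_k\|\pd^\beta A^k\|+\|\pd^\beta B\|\bigr)$, and choose $C_1$ with $\sum_{\beta\ne0}\sigma^{|\beta|}\omega_\beta/|\beta|!\le C_1\sigma$. Apply $\pd^\alpha$ to \eqref{lin}, with $\alpha\neq0$ spatial, and use (a). Each source term has at most $|\alpha|$ derivatives of $u$, so it is bounded by a constant times $e^{\Lambda|\alpha|t}$. Integrating in time gives
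\[
 u_\alpha\le C_0\|\pd^\alpha u(0)\|+\frac{C_0}{\Lambda|\alpha|}\Bigl[\tilde f_\alpha+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\omega_\beta\Bigl(u_{\alpha-\beta}+\sum_ku_{\alpha-\beta+e_k}\Bigr)\Bigr].
\]
Define $Y=\sum\sigma^{|\alpha|-1}u_\alpha/(|\alpha|-1)!$, summed over spatial $\alpha$ with $1\le|\alpha|\le N+1$. Summing the last inequality with these weights gives
\[
 Y\le C_0\sum_k|\pd_ku(0)|_N+\frac{C_0}{\Lambda}\Bigl[\sigma^{-1}|\tilde f|_{N+1}+C_1\bigl(|u|_0+4Y\bigr)\Bigr].
\]
Take $\Lambda=8C_0C_1$ and bound $|u|_0$ by (a). Then $|u|_0+Y\le C|\hat f|_{N+1}$.

\emph{Time derivatives.} In $|u|_N$ and in each $|\pd_ku|_N$, the terms with $\alpha_0=0$ sum to at most $|u|_0+e^{\Lambda T}Y$. The terms with $\alpha_0\ge1$ are derivatives of $\pd_tu$, and they sum to at most $\theta|\pd_tu|_N$. By \eqref{lin},
\[
 |\pd_tu|_N\le C_2\Bigl(|u|_N+\sum_k|\pd_ku|_N\Bigr)+|\tilde f|_N\,,
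\]
with $C_2$ independent of $\theta$. Taking $\theta\le1/(8C_2)$ gives $|u|_N+\sum_\mu|\pd_\mu u|_N\le C|\hat f|_{N+1}$. Finally \eqref{eta} bounds $\eta$ and $\pd\eta$, which proves \eqref{Kest}.

\subsection*{Optimal truncation}

Inspection of \eqref{Ei}--\eqref{Eg} shows that $\hat\cN$ is an analytic function of $x$, $\ep$, $j\Psi$, $\ep\pd j\Psi$ and $\ep^2\pd^2j\Psi$. That is, each derivative beyond those in $j\Psi$ comes with its own factor of $\ep$. The Taylor series of $\hat\cN$ in the last four arguments has no constant term and no term that is linear in $j\Psi$ alone. For small arguments, \eqref{alg} therefore gives
\begin{equation}
 |\hat\cN|_{N-2}\le C\bigl(|\ep|+|j\Psi|_N^2+N|\ep|\,|j\Psi|_N+N^2|\ep|^2\,|j\Psi|_N\bigr)\,.
\end{equation}

Fix $n$ and a small number $r$, and let $\ep$ be complex with $|\ep|\le\ep_n:=r^2/(3n+10)$. If $N\le3n+10$ and $|j\Psi|_N\le r$, then \eqref{Kest} gives $|j\sK\cN|_{N-3}\le Cr^2$. This is at most $r$ for a choice of $r$ that does not depend on $n$.

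We can therefore iterate \eqref{fixed} $n$ times, starting from $\Psi=0$. The result is holomorphic in $|\ep|<\ep_n$ and obeys $|j\Psi|_{10}\le r$. Each iteration fixes one more Taylor coefficient, so the first $n$ coefficients are $\Phi_1,\dots,\Phi_n$. Cauchy's estimate gives
\begin{equation}\label{gevrey}
 |j\Phi_n|_{10}\le r\,\ep_n^{-n}\le(Cn)^n\,.
\end{equation}

Now let $|\ep|\le\ep_n/2$. Since $\ep_s\ge\ep_n$ for $s\le n$,
\begin{equation}\label{close}
 |j(\Phi^{(n)}-\Phi_0)|_{10}\le r\sum_{s=1}^n\frac{|\ep|}{\ep_s}\,2^{1-s}\le\min(r,\,C|\ep|)\,,
\end{equation}
uniformly in $n$. On this disc $\cF(\Phi^{(n)};\ep)$ is thus holomorphic and uniformly bounded in $|\cdot|_8$. It vanishes to order $n+1$ at the origin, so Schwarz's lemma bounds it by $C(2|\ep|/\ep_n)^{n+1}$. For real $\ep>0$, let $n(\ep)$ be the largest $n$ with $\ep\le\ep_n/(2e)$. Then $n(\ep)\sim r^2/(6e\ep)$, and
\begin{equation}\label{expres}
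 |\cF(\Phi^{(n(\ep))};\ep)|_8\le C\,e^{-c/\ep}\,.
\end{equation}

\section{Stability of approximate solutions}\label{app:stability}

Let $\bar\Phi$ be any family of smooth configurations with
\begin{equation}\label{approx}
 \|\bar\Phi-\Phi_0\|_{C^8}\le C\ep\,,\qquad \|\cF(\bar\Phi;\ep)\|_{C^4}\le\ep\,\varrho\,.
\end{equation}
Let $\Phi$ solve the reduced system, and let $d(t)$ be its distance from $\bar\Phi$. This appendix shows that
\begin{equation}\label{stab}
 d(0)+\varrho\le c\,\ep^{5/2}\quad\Longrightarrow\quad
 \text{$\Phi$ exists on the slab and }\ d(t)\le C\bigl(d(0)+\varrho\bigr)\,.
\end{equation}

\subsection*{The large terms are antisymmetric}

Put $p^a_\mu=\pd_\mu q^a$. The equations $E_i=0$ and $\ep^{-1}E_A=0$ take the common form
\begin{align}
 &g^{\mu\nu}\cG_{ab}\,\pd_\mu p^b_\nu+\ep^{-1}S_a+R_a=0\,,\label{pform}\\
 &S_a=\pd_B\cG_{ab}\;p^B\!\cdot p^b-\delta_a^A\bigl(\tfrac12\pd_A\cG_{bc}\;p^b\!\cdot p^c+\pd_AV\bigr)\,,\nonumber
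\end{align}
where $R_a$ is a smooth function of $(z,\pd g,h,p,\ep)$. Write $\zeta=z-\bar z$, $\eta=h-\bar h$ and $v=p-\bar p$. On the leading solution $p^A_\mu=0$. The linearization of $S_a$ there, at $\ep=0$, is
\begin{equation}\label{dS}
 \delta S_a=b^\mu_{Ba}v^B_\mu-\delta^A_a\bigl(b^\mu_{Ac}v^c_\mu+M_{AB}\xi^B\bigr)\,,\qquad
 \xi^A:=\eta^A+M^{AB}c_B\zeta\,.
\end{equation}
The shift from $\eta$ to $\xi$ absorbs the only place where the metric perturbation enters at order $1/\ep$.

Take as unknown $u=(\zeta,\ \pd_\mu(g-\bar g),\ v_\mu,\ \xi)$, so that $\|u\|_\ep$ is equivalent to $d$. We write $\simeq$ for equality up to terms of the form
\begin{equation}\label{harmless}
 B(x,u)\,u+\ep^{-1}B'(x,u)[u,u]+f\,,\qquad\|f\|_\ep\le C\varrho\,,
\end{equation}
where $B$, $B'$ and their first three derivatives are bounded uniformly in $\ep$ for small $u$.

The values of $(\bar z,\bar h,\bar p)$ are within $\cO(\ep)$ of those of the leading solution, so Taylor's theorem gives $\ep^{-1}(S_a-\bar S_a)\simeq\ep^{-1}\delta S_a$. All first derivatives of $\zeta$ are components of $u$, and $v^A_\mu=\ep\pd_\mu\eta^A$. Hence
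\begin{equation}\label{kin}
 \pd_\mu\xi^A\simeq\ep^{-1}v^A_\mu\,,\qquad\pd_tv_k=\pd_kv_0\,.
\end{equation}
Subtract the two versions of \eqref{pform}, and use \eqref{kin} to replace $\ep^{-1}b^k_{Ba}v^B_k$ by $b^k_{Ba}\pd_k\xi^B$. This gives the first equation below. The other two are the evolution equations in \eqref{kin}, multiplied by the matrix of $Q$:
\begin{align}
 -g^{00}\cG_{ab}\pd_tv^b_0-2g^{0k}\cG_{ab}\pd_kv^b_0-g^{kl}\cG_{ab}\pd_kv^b_l-b^k_{Ba}\pd_k\xi^B\qquad&\nonumber\\
 +\,\ep^{-1}\bigl[\Omega_{ac}v^c_0+\delta^A_a(b^k_{Ac}v^c_k+M_{AB}\xi^B)\bigr]&\simeq0\,,\label{row1}\\
 g^{kl}\cG_{ab}(\pd_tv^b_l-\pd_lv^b_0)+b^k_{Aa}(\pd_t\xi^A-\ep^{-1}v^A_0)&\simeq0\,,\label{row2}\\
 b^k_{Aa}(\pd_tv^a_k-\pd_kv^a_0)+M_{AB}(\pd_t\xi^B-\ep^{-1}v^B_0)&\simeq0\,.\label{row3}
\end{align}
Here $\Omega_{ac}=\delta^A_ab^0_{Ac}-\delta^A_cb^0_{Aa}$. The matrices $g^{\mu\nu}$ and $\cG_{ab}$ take their exact values, while $b$ and $M$ are those of $\Phi_0$.

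Regard these as the rows belonging to $v^a_0$, $v^a_k$ and $\xi^A$. The coefficient of $\pd_t$ is block diagonal, with blocks $-g^{00}\cG$ and $Q$. By (H1) it is positive definite for small $u$ and $\ep$. The coefficient of each $\pd_k$ is symmetric. The coefficient of $\ep^{-1}$ is antisymmetric: $\Omega$ is so by construction, and the entries $b^k$ and $M$ of \eqref{row1} reappear with the opposite sign in \eqref{row2} and \eqref{row3}.

The reduced Einstein equation depends on the scalars only through $(\ell,h,p)$, with no factor of $1/\ep$. So $g^{\alpha\beta}\pd_\alpha\pd_\beta(g-\bar g)\simeq0$ and $\pd_t\zeta\simeq0$, and these are symmetrized as in Appendix \ref{app:series}. Altogether
\begin{equation}\label{sym}
 A^\mu(x,u)\,\pd_\mu u+\ep^{-1}\sS(x)\,u\simeq0\,,\qquad (A^\mu)^T=A^\mu,\quad A^0>0,\quad\sS^T=-\sS\,.
\end{equation}

\subsection*{The energy estimate}

In three dimensions $H^3$ is an algebra and controls first derivatives pointwise. Applying the usual product and commutator estimates in the variable $\mathbf x/\ep$ gives, for spatial $|\alpha|\le3$,
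\begin{gather}
 \sup\bigl(|w|+|\ep\pd_kw|\bigr)\le C\ep^{-3/2}\|w\|_\ep\,,\qquad
 \|aw\|_\ep\le C\ep^{-3/2}\|a\|_\ep\|w\|_\ep\,,\nonumber\\
 \bigl\|[(\ep\pd)^\alpha,a]\,w\bigr\|_{L^2}+\bigl\|[(\ep\pd)^\alpha,a]\,\ep\pd_kw\bigr\|_{L^2}\le C\ep^{-3/2}\|a\|_\ep\|w\|_\ep\,.\label{moser}
\end{gather}
Work on a time interval on which $\|u\|_\ep\le\ep^{5/2}$. There $|u|\le C\ep$ and $|\pd_ku|\le C$. Equation \eqref{sym} then gives $|\pd_tu|\le C$, so $\pd_\mu A^\mu$ is bounded.

Multiply \eqref{sym} by $(A^0)^{-1}$, apply $(\ep\pd)^\alpha$, and multiply by $A^0$. The result is \eqref{sym} for $u^\alpha:=(\ep\pd)^\alpha u$, with two kinds of source.

The first kind comes from \eqref{harmless}. By \eqref{moser} its $L^2$ norm is at most $C(\|u\|_\ep+\ep^{-5/2}\|u\|_\ep^2+\varrho)$.

The second kind consists of the commutators $\ep^{-1}[(\ep\pd)^\alpha,a]\,\ep\pd_ku$ with $a=(A^0)^{-1}A^k$, and $\ep^{-1}[(\ep\pd)^\alpha,a]\,u$ with $a=(A^0)^{-1}\sS$. Split $a=a(x,0)+\tilde a$, where $\|\tilde a\|_\ep\le C\|u\|_\ep$. In a commutator with $a(x,0)$, at least one $\ep\pd$ falls on a function with bounded derivatives, and this cancels the factor $\ep^{-1}$. A commutator with $\tilde a$ contributes at most $C\ep^{-5/2}\|u\|_\ep^2$, by \eqref{moser}.

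Both kinds are therefore at most $C(\|u\|_\ep+\varrho)$ on this interval. Define $\mathcal E=\sum_{|\alpha|\le3}\int(u^\alpha)^TA^0u^\alpha\,d^3x$, which is equivalent to $\|u\|_\ep^2$. The matrix $\sS$ drops out of $\dot{\mathcal E}$ because it is antisymmetric. After an integration by parts,
\begin{equation}
 \dot{\mathcal E}\le C(\mathcal E+\varrho^2)\,,
\end{equation}
with $C$ independent of $\ep$. (For data of finite regularity, approximate by smooth data.) Gronwall's inequality gives $\|u(t)\|_\ep\le C'(d(0)+\varrho)$ for $t\le T$. If $c\le1/(2C')$ this is at most $\frac12\ep^{5/2}$. By continuity and (b), the interval extends to all of $[0,T]$, which proves \eqref{stab}.

\section{Exact initial data and completion of the proof}\label{app:finish}

It remains to find admissible data near those of a family $\bar\Phi$ obeying \eqref{approx}. For $f\in H^3\times H^3\times H^4$, add $\sR f\in H^5\times H^4$ to the data $(\bar z,\pd_t\bar z)$. Add to $\bar h$ the corresponding $\eta\in H^4$, given by \eqref{eta} with $f_B=0$. Leave $\pd_t\bar h$ unchanged.

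Let $\cC_\ep(f)$ be the value of $\cC$ on these data. It is a smooth map from a ball in $H^3\times H^3\times H^4$ into that space, with second derivative bounded uniformly in $\ep$. We have $\cC_\ep(0)=\cO(\ep\varrho)$, and the derivative at zero is $\sD\sR+\cO(\ep)=1+\cO(\ep)$. So $f\mapsto f-\cC_\ep(f)$ is a contraction on a small fixed ball. Its fixed point has size $\cO(\ep\varrho)$, and it gives admissible data within $C\ep\varrho$ of $\bar\Phi$.

In the smooth case take $\bar\Phi=\Phi^{(n+1)}$. It satisfies \eqref{approx} with $\varrho=C\ep^{n+1}$, and it lies within $C\ep^{n+1}$ of $\Phi^{(n)}$. The construction just given proves (i). For $n\ge2$ we have $\varrho\ll\ep^{5/2}$, so \eqref{stab} applies. By (c), the resulting solution of the reduced system solves \eqref{Ei}--\eqref{Eg}. This proves (ii).

In the analytic case take $\bar\Phi=\Phi^{(n(\ep))}$. By \eqref{close} and \eqref{expres} it satisfies \eqref{approx} with $\varrho=Ce^{-c/\ep}$, after decreasing $c$. The same two steps, together with \eqref{gevrey}, prove (iii).

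On a prescribed metric, omit the Einstein equations and $\cC$ throughout, and use zero initial data in \eqref{lin}. Hypothesis (H2) is then not used. \qed

\end{document}
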